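\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wbar}{\overline{\mathcal{W}}{}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Grbar}{\overline{\mathrm{Gr}}{}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\begin{document}

\title{Smoothness of generalized affine Grassmannian slices from the big cell}
\author{Claude}
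\date{Autonomous unpublished manuscript}

\begin{abstract}
Muthiah and Weekes proved that the open stratum $\W^\lambda_\mu$ of a
generalized affine Grassmannian slice is smooth over any ring. We give a short
proof of their theorem. By factoring one subset of the loop group in two ways,
we embed the product of $\W^\lambda_\mu$ with an affine space as an open
subscheme of the product of the orbit $\Gr^\lambda$ with another affine space.
Smoothness, finite presentation and the dimension formula follow together.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split reductive group, and let $\mu \leq \lambda$ be dominant
coweights. The affine Grassmannian slice $\Wbar^\lambda_\mu$ describes the
spherical Schubert variety $\Grbar^\lambda$ in the directions transverse to the
orbit $\Gr^\mu$. Over $\CC$ it is a Poisson variety, closely tied to shifted
Yangians \cite{KWWY}. Its open stratum $\W^\lambda_\mu$ is smooth for a simple
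reason, which goes back to Kazhdan and Lusztig \cite[\S 1.4]{KL}: the product of
$\W^\lambda_\mu$ with an affine space is open in $\Gr^\lambda$.

In their work on Coulomb branches, Braverman, Finkelberg, and Nakajima
\cite{BFN} extended the definition of $\Wbar^\lambda_\mu$ to non-dominant $\mu$.
They conjectured that the strata $\W^\kappa_\mu$, for dominant $\kappa$ with
$\mu \leq \kappa \leq \lambda$, are its symplectic leaves, and they reduced this
to the smoothness of the strata \cite[Remark 3.19]{BFN}. The generalized slices
do not embed in the affine Grassmannian, so the classical argument does not
apply as it stands. Muthiah and Weekes settled the conjecture by proving the
following.

\begin{Theorem}[\cite{MW}; Corollary \ref{cor:smooth} below]
\label{thm:intro}
Let $\lambda$ be a dominant coweight and let $\mu \leq \lambda$ be any coweight.
Then $\W^\lambda_\mu$ is smooth over an arbitrary commutative base ring.
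\end{Theorem}

This note shows that the classical reason for smoothness survives, provided one
allows an affine space on \emph{both} sides. Write $\mu = \nu - \eta$ with $\nu$
and $\eta$ dominant, and let $2\rho$ be the sum of the positive roots. We
construct an explicit open immersion
\begin{equation}
\label{eq:intro}
\Aff^{\langle \nu, 2\rho\rangle} \times \W^\lambda_\mu
\ \hookrightarrow\
\Aff^{\langle \eta, 2\rho\rangle} \times \Gr^\lambda ,
\end{equation}
from which Theorem \ref{thm:intro} is immediate.

\subsection{Previously known proofs}

The cases known before \cite{MW} include dominant $\mu$, the range
$\mu \leq w_0\lambda$ \cite[Remark 3.19]{BFN}, type A \cite{NT}, minuscule
$\lambda$ \cite{KP}, and $\lambda = 0$ \cite{FM}. We know of two proofs in
general.

Muthiah and Weekes multiply $\W^\lambda_\mu$ by an infinite-dimensional affine
space and show that the resulting ind-scheme is formally smooth. They lift
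points along square-zero extensions, and correct the lifts using generalized
minors and a form of Weierstrass preparation. A separate argument supplies
finite presentation.

Zhou \cite[Section 2]{Zhou} gave a shorter proof, modeled on
\cite[Lemma 2.16]{BFN}. He starts from the description of $\W^\lambda_\mu$ as a
moduli space of bundles, and shows that it is open in a stack fibered over
$\Bun_B(\PP^1,\infty)$ whose fibers are orbits in the affine Grassmannian. This
uses the smoothness of $\Bun_B(\PP^1,\infty)$ and the local triviality of the
Hecke stack. To reach the loop group definition used in \cite{MW}, one also needs
the comparison of the two definitions \cite[Section 2(xi)]{BFN}.

\subsection{Our approach}

The slice is cut out of a subscheme $\W_\mu$ of the loop group, and $\W_0$ is
the big cell of the affine Grassmannian. For dominant $\nu$ there is a subgroup
$V_\nu \subset G[z]$, isomorphic to $\Aff^{\langle \nu,2\rho\rangle}$, such that
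$V_\nu \cdot \W_\mu = z^\nu \W_{\mu-\nu}$ for every $\mu$. Using this identity
twice gives
\[
V_\nu \cdot \W_\mu \;=\; z^\nu\, \W_{-\eta} \;=\; z^\mu\, V_\eta \cdot \W_0 .
\]
The right side is a family of translates of the big cell, parametrized by
$V_\eta$. Restricting to $\Gr^\lambda$ gives \eqref{eq:intro}.

Thus we need no lifting argument, no moduli description of the slices, and no
separate proof of finiteness. We take two standard facts from the theory of the
affine Grassmannian: the big cell is open, and $\Gr^\lambda$ is smooth. Neither
involves $\mu$, and both also underlie the earlier proofs.

The idea of thickening $\W_\mu$ by polynomial unipotent loops comes from
\cite[Section 3.1]{MW}. The finite-dimensional thickening
$V_\nu \cdot \W_\mu$ appears in \cite[Section 3]{Zhou}, where it is used to find
transversal slices once smoothness is known. The identity above is also a form
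of the shift maps of \cite{FKPRW}. Our contribution is to match a thickening of
$\W_\mu$ with a thickening of $\W_0$, and so to obtain \eqref{eq:intro}.

\section{Preliminaries}

\subsection{Schemes and functors}

All our objects are defined over $\ZZ$, and their versions over a commutative
ring $\kk$ are obtained by base change. Smoothness and finite presentation are
stable under base change, so we work over $\ZZ$. We identify schemes with their
functors of points. Formulas involving elements refer to $A$-points for an
arbitrary commutative ring $A$, and are natural in $A$.

\subsection{Group theoretic data}

Let $G$ be a connected split reductive group with split maximal torus $T$ and
opposite Borel subgroups $B^\pm = TU^\pm$. We recall some facts from
\cite[Chapter II.1]{Jantzen}. Multiplication $U^+ \times T \times U^- \to G$ is
an open immersion. List the positive roots $\alpha_1, \dots, \alpha_n$ in order
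of non-decreasing height, and let $x_i : \GG_a \to U^+$ be the corresponding
root homomorphisms. Then
\[
(f_1, \dots, f_n) \longmapsto x_1(f_1) \cdots x_n(f_n)
\]
is an isomorphism of schemes $\Aff^n \to U^+$, and we call the $f_i$
coordinates on $U^+$. Conjugation by $t \in T$ multiplies $f_i$ by
$\alpha_i(t)$. By the commutator formula,
$U^{(i)} = \{f_1 = \dots = f_{i-1} = 0\}$ is a subgroup, and
$f_i : U^{(i)} \to \GG_a$ is a homomorphism with kernel $U^{(i+1)}$.

\subsection{Arcs and loops}

For an affine group scheme $H$, let $H[z]$, $H[[z^{-1}]]$ and $H((z^{-1}))$ be
the functors whose $A$-points are $H(A[z])$, $H(A[[z^{-1}]])$ and
$H(A((z^{-1})))$. We write $H_1$ for the kernel of the map $H[[z^{-1}]] \to H$
that sets $z^{-1} = 0$. It is an affine scheme. A coweight $\mu$ gives a point
$z^\mu$ of $T((z^{-1}))$.

\begin{Lemma}
\label{lem:factor}
Multiplication gives isomorphisms
\begin{enumerate}
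\item[(a)] $U^+_1 \times B^-_1 \iso G_1$,
\item[(b)] $U^+[z] \times U^+_1 \iso U^+((z^{-1}))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Since $z^{-1}$ lies in the Jacobson radical of $A[[z^{-1}]]$, a point of
$G_1(A)$ factors through the open subscheme $U^+ \times B^-$ of $G$. Its two
components are equal to $1$ modulo $z^{-1}$.

(b) The map is injective because the two subgroups intersect trivially. We show
by descending induction on $i$ that its image contains $U^{(i)}((z^{-1}))$,
starting from $U^{(n+1)} = 1$. Given $h \in U^{(i)}((z^{-1}))$, write its $i$-th
coordinate as $f_+ + f_-$ with $f_+ \in A[z]$ and $f_- \in z^{-1}A[[z^{-1}]]$.
Then $x_i(f_+)^{-1} h\, x_i(f_-)^{-1}$ lies in $U^{(i+1)}((z^{-1}))$, hence in
$U^+[z] \cdot U^+_1$. So $h$ lies in $U^+[z] \cdot U^+_1$ too.
\end{proof}

Let $\Gr$ be the thick affine Grassmannian, the sheaf quotient
$G((z^{-1}))/G[z]$, with base point $1$. For dominant $\lambda$, let
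$\Gr^\lambda \subset \Gr$ be the $G[z]$-orbit of $z^\lambda \cdot 1$, and let
$\Grbar^\lambda$ be its reduced closure. Both subschemes are $G[z]$-stable and
of finite type. Here are the two standard facts that we use.

\begin{Proposition}
\label{prop:standard}
\leavevmode
\begin{enumerate}
\item[(a)] The map $G_1 \to \Gr$, $k \mapsto k \cdot 1$, is an open immersion.
Its image $\Omega$ is called the big cell.
\item[(b)] The orbit $\Gr^\lambda$ is smooth of relative dimension
$\langle \lambda, 2\rho \rangle$.
\end{enumerate}
\end{Proposition}

See \cite[\S\S 2.1, 2.3]{Zhu} for an exposition over a field, and
\cite[\S 4.3]{RS} for (b) over $\ZZ$. For the reader's convenience we recall why
(a) holds over $\ZZ$. An $A$-point of $\Gr$ is a $G$-torsor $E$ on $\PP^1_A$
with a trivialization $\sigma$ over $\Spec A[[z^{-1}]]$. For a $G$-torsor on
$\PP^1_A$, being pulled back from the base is an open condition on $\Spec A$
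\cite[\S 3]{CF}. Where it holds, $\sigma|_\infty$ extends to a global
trivialization of $E$, uniquely so because $G(\PP^1_A) = G(A)$. This
trivialization differs from $\sigma$ by a unique point of $G_1$.

\subsection{Generalized affine Grassmannian slices}

For any coweight $\mu$, put
\[
\W_\mu = U^+_1 \cdot z^\mu B^-_1 = U^+_1 \cdot z^\mu T_1 \cdot U^-_1
\ \subset\ G((z^{-1})).
\]
Multiplication $U^+ \times B^- \to G$ is a monomorphism, so $\W_\mu$ is
isomorphic to the affine scheme $U^+_1 \times B^-_1$. By Lemma
\ref{lem:factor}(a), we have $\W_0 = G_1$.

For a subscheme $Y \subset \Gr$, define the subscheme
\[
\W^Y_\mu = \{ w \in \W_\mu \mid w \cdot 1 \in Y \} = \W_\mu \times_{\Gr} Y
\]
of $\W_\mu$. Taking $Y = \Grbar^\lambda$ gives the generalized affine
Grassmannian slice $\Wbar^\lambda_\mu$, and taking $Y = \Gr^\lambda$ gives its
open stratum $\W^\lambda_\mu$. These are the definitions of
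\cite[Section 2(xi)]{BFN} and \cite{MW}, where the preimage of $\Gr^\lambda$ in
$G((z^{-1}))$ is written $G[z] z^\lambda G[z]$.

\section{Main Result}

\subsection{The groups $V_\nu$}

Let $\nu$ be a dominant coweight. The subgroup $z^\nu U^+_1 z^{-\nu}$ of
$U^+((z^{-1}))$ is given in coordinates by
$f_i \in z^{\langle \nu, \alpha_i\rangle - 1} A[[z^{-1}]]$. Since $\nu$ is
dominant, it contains $U^+_1$. Define the group
\[
V_\nu = U^+[z] \cap z^\nu U^+_1 z^{-\nu}.
\]
Its points are those for which each $f_i$ is a polynomial of degree less than
$\langle \nu, \alpha_i \rangle$. So $V_\nu \cong \Aff^{\langle \nu, 2\rho\rangle}$
as a scheme.

\begin{Lemma}
\label{lem:shift}
For $\nu$ dominant and $\mu$ arbitrary, multiplication is an isomorphism
\[
V_\nu \times \W_\mu \iso z^\nu\, \W_{\mu - \nu}.
\]
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:factor}(b), any $h \in z^\nu U^+_1 z^{-\nu}$ is uniquely a
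product $vx$ with $v \in U^+[z]$ and $x \in U^+_1$. The group
$z^\nu U^+_1 z^{-\nu}$ contains $h$ and $x$, so it contains $v$. Hence
$V_\nu \times U^+_1 \iso z^\nu U^+_1 z^{-\nu}$. Therefore
\[
V_\nu \cdot U^+_1 \cdot z^\mu B^-_1
= z^\nu U^+_1 z^{-\nu} \cdot z^\mu B^-_1
= z^\nu\, \W_{\mu-\nu}.
\]
The three factors on the left are determined by their product, because
$U^+ \times B^- \to G$ is a monomorphism.
\end{proof}

\subsection{Smoothness of $\W^\lambda_\mu$}

Fix a coweight $\mu$, and write $\mu = \nu - \eta$ with $\nu$ and $\eta$
dominant. For example, take $\eta$ to be a large multiple of the sum of the
positive coroots.

\begin{Theorem}
\label{thm:main}
For every $G[z]$-stable subscheme $Y \subset \Gr$, the scheme
$V_\nu \times \W^Y_\mu$ is isomorphic to the open subscheme
\[
\{ (u, L) \in V_\eta \times Y \mid u^{-1} z^{-\mu} L \in \Omega \}
\]
of $V_\eta \times Y$. Under this isomorphism, $L = vw \cdot 1$ for
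$(v,w) \in V_\nu \times \W^Y_\mu$.
\end{Theorem}

\begin{proof}
Apply Lemma \ref{lem:shift} to the pairs $(\nu, \mu)$ and $(\eta, 0)$. It gives
\[
V_\nu \times \W_\mu \iso z^\nu\, \W_{-\eta}
\qquad\text{and}\qquad
V_\eta \times G_1 \iso z^\eta\, \W_{-\eta}.
\]
Left multiplication by $z^\mu$ carries the second target onto the first. So the
equation
\begin{equation}
\label{eq:key}
v\, w = z^\mu\, u\, k
\end{equation}
defines an isomorphism $(v,w) \mapsto (u,k)$ from $V_\nu \times \W_\mu$ to
$V_\eta \times G_1$.

By Proposition \ref{prop:standard}(a), the map $(u,k) \mapsto (u, k \cdot 1)$ is
an open immersion of $V_\eta \times G_1$ into $V_\eta \times \Gr$. Follow it by
the automorphism $(u,L) \mapsto (u, z^\mu u L)$ of $V_\eta \times \Gr$. In view
of \eqref{eq:key}, the composite of all three maps is
\[
\Phi : V_\nu \times \W_\mu \longrightarrow V_\eta \times \Gr,
\qquad (v,w) \longmapsto (u,\ vw \cdot 1).
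\]
Thus $\Phi$ is an open immersion, with image
$\{(u,L) \mid u^{-1}z^{-\mu}L \in \Omega\}$.

Finally, $V_\nu$ is a subgroup of $G[z]$, so $vw \cdot 1$ lies in $Y$ if and
only if $w \cdot 1$ does. That is,
$\Phi^{-1}(V_\eta \times Y) = V_\nu \times \W^Y_\mu$. Restricting $\Phi$ to this
subscheme proves the theorem.
\end{proof}

\begin{Corollary}
\label{cor:smooth}
Over any commutative ring $\kk$, the scheme $\W^\lambda_\mu$ is finitely
presented and smooth, of relative dimension
$\langle \lambda - \mu, 2\rho \rangle$.
\end{Corollary}

\begin{proof}
It suffices to treat $\kk = \ZZ$. By Theorem \ref{thm:main} and Proposition
\ref{prop:standard}(b), the scheme $V_\nu \times \W^\lambda_\mu$ is open in a
smooth scheme of finite type and of relative dimension
$\langle \eta + \lambda, 2\rho\rangle$. That scheme is noetherian, so the locally
closed subscheme $\{1\} \times \W^\lambda_\mu$ is of finite type. The projection
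$V_\nu \times \W^\lambda_\mu \to \W^\lambda_\mu$ is smooth and surjective, of
relative dimension $\langle \nu, 2\rho \rangle$. Smoothness descends along smooth
surjections \cite[Tag 02K5]{Stacks}, so $\W^\lambda_\mu$ is smooth, of relative
dimension
$\langle \eta + \lambda - \nu, 2\rho \rangle = \langle \lambda - \mu, 2\rho \rangle$.
\end{proof}

\subsection{Concluding remarks}

\subsubsection{Comparison to earlier arguments}

If $\mu$ is dominant, we may take $\eta = 0$. Theorem \ref{thm:main} then says
that $V_\mu \times \W^\lambda_\mu \cong z^\mu \Omega \cap \Gr^\lambda$, which is
the product decomposition of Kazhdan and Lusztig. For general $\mu$, the single
chart $z^\mu\Omega$ is replaced by the family of charts $z^\mu u\, \Omega$ with
$u \in V_\eta$.

One can also read $z^\mu u$ as the transition function of a $B^+$-bundle on
$\PP^1$. The condition $u^{-1}z^{-\mu}L \in \Omega$ then says that a Hecke
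modification of the induced $G$-bundle is trivial. In this sense
\eqref{eq:intro} is an elementary counterpart of Zhou's open immersion, with the
affine space $V_\eta$ in place of the stack of Borel bundles.

\subsubsection{The closed slices}

With $Y = \Grbar^\lambda$, Theorem \ref{thm:main} gives an open immersion
$V_\nu \times \Wbar^\lambda_\mu \hookrightarrow V_\eta \times \Grbar^\lambda$. As
above, it follows that $\Wbar^\lambda_\mu$ is finitely presented. It also follows
that $\Wbar^\lambda_\mu$ inherits from $\Grbar^\lambda$ every property that is
local in the smooth topology. Over $\CC$, this recovers the known facts that the
slices are normal and Cohen--Macaulay, with rational singularities
\cite{BFN, Zhou}.

\subsubsection{Open Zastava}

For $\lambda = 0$ the orbit $\Gr^\lambda$ is a point, and $\W^0_\mu$ is an open
Zastava space. So the product of an open Zastava space with a suitable affine
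space is open in an affine space. If $\mu$ is antidominant, we may take
$\nu = 0$, and $\W^0_\mu$ is itself open in $V_{-\mu}$.

For example, let $G = SL_2$ and let $\mu$ be $-m$ times the positive coroot. A
point
$w = \left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right)$ of
$\W^0_\mu$ has $d$ monic of degree $m$, and its $U^+_1$-factor has coordinate
$b/d$. The coordinate of $u$ in \eqref{eq:key} is the polynomial part of
$z^{2m}b/d$. We recover the classical coordinates on the space of based rational
functions of degree $m$, namely the first $2m$ coefficients of the expansion at
infinity.

\begin{thebibliography}{FKPRW}

\bibitem[BFN]{BFN}
A.~Braverman, M.~Finkelberg, and H.~Nakajima,
\emph{Coulomb branches of $3d$ $\mathcal{N}=4$ quiver gauge theories and slices
in the affine Grassmannian},
Adv. Theor. Math. Phys. \textbf{23} (2019), 75--166.

\bibitem[\v{C}F]{CF}
K.~\v{C}esnavi\v{c}ius and R.~Fedorov,
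\emph{Unramified Grothendieck--Serre for isotropic groups},
arXiv:2311.08660.

\bibitem[FKPRW]{FKPRW}
M.~Finkelberg, J.~Kamnitzer, K.~Pham, L.~Rybnikov, and A.~Weekes,
\emph{Comultiplication for shifted Yangians and quantum open Toda lattice},
Adv. Math. \textbf{327} (2018), 349--389.

\bibitem[FM]{FM}
M.~Finkelberg and I.~Mirkovi\'c,
\emph{Semi-infinite flags. I. Case of global curve $\PP^1$},
Amer. Math. Soc. Transl. Ser. 2, vol.~194, 1999, pp.~81--112.

\bibitem[Jan]{Jantzen}
J.~C.~Jantzen,
\emph{Representations of algebraic groups}, second ed.,
Math. Surveys Monogr., vol.~107, Amer. Math. Soc., 2003.

\bibitem[KWWY]{KWWY}
J.~Kamnitzer, B.~Webster, A.~Weekes, and O.~Yacobi,
\emph{Yangians and quantizations of slices in the affine Grassmannian},
Algebra Number Theory \textbf{8} (2014), 857--893.

\bibitem[KL]{KL}
D.~Kazhdan and G.~Lusztig,
\emph{Schubert varieties and Poincar\'e duality},
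Proc. Sympos. Pure Math., vol.~36, Amer. Math. Soc., 1980, pp.~185--203.

\bibitem[KP]{KP}
V.~Krylov and I.~Perunov,
\emph{Almost dominant generalized slices and convolution diagrams over them},
arXiv:1903.08277.

\bibitem[MW]{MW}
D.~Muthiah and A.~Weekes,
\emph{Symplectic leaves for generalized affine Grassmannian slices},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{56} (2023), 287--298;
arXiv:1902.09771.

\bibitem[NT]{NT}
H.~Nakajima and Y.~Takayama,
\emph{Cherkis bow varieties and Coulomb branches of quiver gauge theories of
affine type $A$},
Selecta Math. (N.S.) \textbf{23} (2017), 2553--2633.

\bibitem[RS]{RS}
T.~Richarz and J.~Scholbach,
\emph{The intersection motive of the moduli stack of shtukas},
Forum Math. Sigma \textbf{8} (2020), e8.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem[Zho]{Zhou}
Y.~Zhou,
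\emph{Note on some properties of generalized affine Grassmannian slices},
arXiv:2011.04109.

\bibitem[Zhu]{Zhu}
X.~Zhu,
\emph{An introduction to affine Grassmannians and the geometric Satake
equivalence},
IAS/Park City Math. Ser., vol.~24, Amer. Math. Soc., 2017, pp.~59--154.

\end{thebibliography}

\end{document}
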